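# Exact information analysis in the confined harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Keywords:** Confined harmonic oscillator, Fisher information, Shannon entropy, Rényi entropy, Onicescu energy, Relative information, Kummer function.

## Abstract

The dependence of information measures of the confined harmonic oscillator (CHO) on the confinement radius $r_c$ has been inferred from computations on low-lying states. Here it is treated exactly, in every dimension. A positive integral formula for the force on the wall shows that, in every eigenstate, probability moves outward through every sphere as $r_c$ grows. The position-space Fisher information is then proved to decrease strictly for all quantum numbers. For nodeless states, position-space Rényi entropies of all orders increase strictly. Three other reported trends fail in general. The momentum-space Fisher information is monotone if and only if $m=0$. The momentum-space Shannon entropy of every excited state falls below its free value. The position-space Shannon entropy is not monotone for highly excited states. Finally, the relative Fisher information in position space is shown to decrease strictly.

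## 1. Introduction

An impenetrable cavity is the simplest model of a quantum system under pressure. With a harmonic potential inside, the model passes from a particle in a box to a free oscillator as the cavity expands. Its wave functions are Kummer functions, and its energies are fixed by their zeros [1]. Rigorous large-cavity estimates of the energies were given by Baur and Weidl [2], Vanlaere [3], and Helffer, Kachmar and Nicoleau [4].

Information measures describe how the densities change during this passage. Laguna and Sagar [5] and Ghosal, Mukherjee and Roy [6] computed them for the symmetric 1DCHO. Mukherjee and Roy treated the 3DCHO [7, 8] and collected the results in [9]. A central finding there is a set of trends with $r_c$ in the Fisher information ($I$), Shannon entropy ($S$), Rényi entropy ($R^\alpha$) and Onicescu energy ($E$). These trends rest on finitely many states and radii and, to my knowledge, have not been proved. Relative information ($\mathrm{IR}$) was obtained for the free oscillator [10], and the confined case is listed as open in [9].

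The present results hold in every dimension $D$. Below, $n$ is the number of radial nodes.

| Measure | Trend with growing $r_c$ in [9] | Proved here |
|---|---|---|
| $I_{\mathbf r}$ | decreases | strict decrease for every state |
| $I_{\mathbf p}$ | increases for all $m$ | strict increase if $m=0$; overshoot whenever $m\ne0$ |
| $S_{\mathbf r}$, $R^\alpha_{\mathbf r}$ | increase | strict increase for $n=0$ and all $\alpha$; not monotone for large $n$ if $(D-1)(\alpha-1)<1$ |
| $S_{\mathbf p}$ | minimum for excited 1D states; decreases in 3D | minimum for every excited state, also in 3D |
| $\mathrm{IR}_{\mathbf r}$ | open | strict decrease to the free value |

The main tool is an analogue of Watson's integral for the derivative of a Bessel zero [11, §15.6]. The use of a third-order equation for such derivatives is due to Elbert and Muldoon [12], who also gave a formula for Hermite functions [13]. I have not found the formula of Section 2.2 in the literature.

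## 2. Theoretical Aspects

### 2.1 Position-space wave function

Atomic units are used, and the frequency is scaled to 1. An eigenstate has the form $r^{-(D-1)/2}u(r)Y(\Omega)$, where $Y$ is a hyperspherical harmonic of degree $l$ and magnetic number $m$. For $D=1$, take $r=|x|$ and $m=0$, and let $l=0,1$ label even and odd states. With $\nu=l+D/2-1$ and $a=\nu^2-\frac14$,

$$u''+Qu=0,\qquad Q=2\mathcal E-r^2-\frac a{r^2},\qquad u(r_c)=0. \tag{1}$$

The solution is

$$u\propto r^{\nu+1/2}e^{-r^2/2}\,{}_1F_1\!\left(\tfrac{\nu+1-\mathcal E}2;\nu+1;r^2\right).$$

Call a function *regular* if it is $r^{\nu+1/2}$ times an even entire function. Every regular solution of the differential equation is a multiple of $u$.

Put $\rho=u^2$, normalized by $\int_0^{r_c}\rho\,dr=1$, and $P=u'(r_c)^2$. A dot denotes $\partial/\partial r_c$. The radial eigenvalues are simple and smooth in $r_c$. By the min–max principle, $\mathcal E$ decreases to $\mathcal E_\infty=2n+\nu+1$.

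For a function $\zeta(r)$ define

$$\mathcal L\zeta=\tfrac12\zeta'''+2Q\zeta'+Q'\zeta,\qquad w_\zeta=\zeta u'-\tfrac12\zeta'u.$$

Direct differentiation gives

$$w_\zeta''+Qw_\zeta=-(\mathcal L\zeta)\,u, \tag{2}$$

$$\tfrac14\mathcal L\,r^{2s+1}=s(s^2-\nu^2)r^{2s-2}+\mathcal E(2s+1)r^{2s}-(s+1)r^{2s+2}. \tag{3}$$

By (2), $(u'w_\zeta-uw_\zeta')'=(\mathcal L\zeta)\rho$. Integration gives the hypervirial relation (cf. [14])

$$\langle\mathcal L\zeta\rangle=\zeta(r_c)P. \tag{4}$$

The origin contributes nothing if $\zeta$ is odd and entire, since the Wronskian is then $O(r^{2\nu+2})$. The same holds for $\zeta=r^{1-\gamma}$ with $\gamma<2\nu$, where it is $O(r^{2\nu-\gamma})$.

### 2.2 Force on the wall

For $\mathcal E>|\nu|-1$ define

$$\Phi(x,\mathcal E)=\int_0^\infty\frac{e^{-\mathcal E\sigma}}{\sinh\sigma}\int_0^\sigma e^{xz}\cosh(\nu\tau)\,d\tau\,d\sigma,\qquad z=\frac{\cosh\sigma-\cosh\tau}{\sinh\sigma}. \tag{5}$$

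Since $0\le z<1$, the integral converges. It is entire in $x$ with positive Taylor coefficients. For $x\ge0$ it decreases strictly in $\mathcal E$.

**Result 1.** *The function $\xi(r)=\frac14r\,\Phi(r^2,\mathcal E)$ satisfies $\mathcal L\xi=1$. In every eigenstate, with $\Phi=\Phi(r_c^2,\mathcal E)$,*

$$\dot{\mathcal E}=-\frac P2=-\frac2{r_c\Phi},\qquad \langle r^2\rangle=\mathcal E-\frac1\Phi,\qquad \langle p^2\rangle=\mathcal E+\frac1\Phi. \tag{6}$$

*Proof.* Write $x=r^2$, $k=\coth\sigma$, and

$$K=\frac{e^{xz}}{\sinh\sigma},\qquad A=zK,\qquad B=(1+2xz)K.$$

Applying (3) term by term gives

$$\tfrac14\mathcal L(rK)=\left[z+x(3z^2-1)+x^2(z^3-z)\right]K-\nu^2A+\mathcal EB.$$

We have $z_\sigma=1-kz$, $z_{\tau\tau}=z-k$ and $z_\tau^2=z^2-2kz+1$. Therefore

$$A_{\tau\tau}=\left[(1+xz)(z-k)+x(2+xz)(z^2-2kz+1)\right]K,$$

$$B_\sigma=\left[x(3+2xz)(1-kz)-k(1+2xz)\right]K.$$

All terms containing $k$ cancel in the difference, and

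$$\tfrac14\mathcal L(rK)=A_{\tau\tau}-\nu^2A+\mathcal EB-B_\sigma.$$

Multiply by $\cosh\nu\tau$, integrate over $0<\tau<\sigma$, and set $b(\sigma)=\int_0^\sigma B\cosh\nu\tau\,d\tau$. At $\tau=0$ we have $A_\tau=0$. At $\tau=\sigma$ we have $A=0$ and $A_\tau=-B$. The boundary terms thus cancel, leaving $\mathcal Eb-b'$. Hence

$$\mathcal L\xi=\int_0^\infty e^{-\mathcal E\sigma}(\mathcal Eb-b')\,d\sigma=b(0+)=1.$$

Now (4) gives $P=1/\xi(r_c)$. Differentiating (1) gives $\dot u''+Q\dot u=-2\dot{\mathcal E}u$. Both $\dot u$ and $w_\xi$ are regular, so (2) implies

$$\dot u=2\dot{\mathcal E}\,w_\xi+cu \tag{7}$$

for a constant $c$. At the wall $\dot u=-u'$, so $2\dot{\mathcal E}\,\xi(r_c)=-1$. Finally, (4) with $\zeta=r$ reads $4\mathcal E-4\langle r^2\rangle=r_cP$, and $\langle p^2\rangle+\langle r^2\rangle=2\mathcal E$. ∎

### 2.3 Displacement of the density

Let $M(r)=\int_0^r\rho$ be the probability of lying within radius $r$.

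**Result 2.** *In every eigenstate, $M(r)$ decreases strictly with $r_c$. Precisely, for $0<r<r_c$,*

$$G(r):=-\dot M(r)=P\left[\xi\rho+2\int_0^r\big(\langle\xi'\rangle-\xi'\big)\rho\right]>0. \tag{8}$$

*Proof.* Equation (7) gives $\dot\rho=-P[(\xi\rho)'-2\xi'\rho]+2c\rho$. Since $\int\dot\rho=0$, we get $c=-P\langle\xi'\rangle$, and the formula follows.

The positivity of the Taylor coefficients of $\Phi$ makes $\xi'$ strictly increasing. The integral in (8) therefore first rises and then falls. It vanishes at both ends, so it is positive between them. ∎

Note that $G=O\big(r^{2\nu+2}(r_c-r)^2\big)$. If $W$ is a fixed linear combination of powers $r^\kappa$ with $\kappa>-2\nu-2$, integration by parts gives

$$\frac d{dr_c}\langle W\rangle=\int_0^{r_c}W'G\,dr. \tag{9}$$

### 2.4 Momentum-space wave function and weak confinement

Up to a phase, the radial momentum function is the Hankel transform

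$$\hat u(p)=\int_0^\infty\sqrt{pr}\,J_\nu(pr)\,u(r)\,dr.$$

This transform is unitary and commutes with the free radial operator $H=-d^2/dr^2+a/r^2+r^2$. It thus preserves the form norm $\|f\|_+=\langle f,Hf\rangle^{1/2}$. Writing $f=r^{(D-1)/2}\psi$, we also have

$$f(r)^2\le2\int_r^\infty|\psi\psi'|\,s^{D-1}ds\le2\|f\|_+^2. \tag{10}$$

The free eigenfunction, taken positive at large $r$, is

$$u_\infty=(-1)^nN\,r^{\nu+1/2}e^{-r^2/2}L_n^\nu(r^2),\qquad N^2=\frac{2\,n!}{\Gamma(n+\nu+1)}.$$

It satisfies $\hat u_\infty=(-1)^nu_\infty$. Extend $u$ by zero, and choose its sign so that $\epsilon:=-u'(r_c)>0$.

**Lemma.** *As $r_c\to\infty$,*

$$\epsilon\sim2r_c\,u_\infty(r_c),\qquad \mathcal E-\mathcal E_\infty=O(\epsilon^2),\qquad \|u-u_\infty\|_+=O(\epsilon). \tag{11}$$

*Let $\phi$ define a bounded functional for $\|\cdot\|_+$. Let $\chi\perp u_\infty$ be the finite-norm solution of $(H-2\mathcal E_\infty)\chi=\phi-\langle\phi,u_\infty\rangle u_\infty$. Then*

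$$\langle\phi,u-u_\infty\rangle=-\epsilon\,\chi(r_c)+O(\epsilon^2). \tag{12}$$

*Proof.* In the weak sense, $(H-2\mathcal E)u=-\epsilon\,\delta_{r_c}$. Let $X(\mathcal E)$ be the inverse of $H-2\mathcal E$ on the complement of $u_\infty$, extended by zero on $u_\infty$. With $\beta=\langle u,u_\infty\rangle$ and $\eta=\mathcal E-\mathcal E_\infty$,

$$u=\beta u_\infty-\epsilon X(\mathcal E)\delta_{r_c},\qquad 2\eta\beta=\epsilon\,u_\infty(r_c).$$

Near $\mathcal E_\infty$, the operator $X(\mathcal E)$ is bounded and analytic from the dual of the form domain to the form domain. By (10), $\delta_{r_c}$ is uniformly bounded in that dual. By (6), $\epsilon\to0$. Hence $\beta=1+O(\epsilon^2)$ and $\|u-u_\infty\|_+=O(\epsilon)$.

Since $\dot\eta=-\epsilon^2/2$, we get $d(1/\eta)/dr_c\sim2/u_\infty(r_c)^2$. L'Hôpital's rule gives $\eta\sim r_cu_\infty(r_c)^2$, which is the known energy shift (cf. [2, 4]). This proves (11). Finally, $X(\mathcal E)=X(\mathcal E_\infty)+O(\epsilon^2)$ and $\chi=X(\mathcal E_\infty)\phi$ give (12). ∎

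## 3. Formulation of Information-theoretical quantities

### 3.1 Entropies and Onicescu energy

Angular contributions do not depend on $r_c$. Put $\varrho=\rho/r^{D-1}$ and $\omega_\alpha=\int\varrho^\alpha r^{D-1}dr$. Up to additive constants,

$$R^\alpha_{\mathbf r}=\frac{\ln\omega_\alpha}{1-\alpha},\qquad S_{\mathbf r}=R^1_{\mathbf r}=-\int\rho\ln\varrho\,dr,\qquad S_{\mathbf p}=-\int\hat u^2\ln\frac{\hat u^2}{p^{D-1}}\,dp.$$

The Onicescu energy is $E_{\mathbf r}=\exp(-R^{\alpha}_{\mathbf r})$ at $\alpha=2$.

### 3.2 Fisher information

For a central potential, Romera, Sánchez-Moreno and Dehesa [15] showed that

$$I_{\mathbf r}=4\langle p^2\rangle-4\nu|m|\langle r^{-2}\rangle,\qquad I_{\mathbf p}=4\langle r^2\rangle-4\nu|m|\langle p^{-2}\rangle. \tag{13}$$

If $m\ne0$, then $1\le|m|\le\nu$.

### 3.3 Relative information

Following [10], the reference $u_0$ is the nodeless state with the same angular part. For $D=1$ it is the ground state. Both states are taken in the same cavity, and

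$$\mathrm{IR}_{\mathbf r}=\int_0^{r_c}\rho\left[\frac d{dr}\ln\frac{\rho}{u_0^2}\right]^2dr.$$

## 4. Result and Discussion

### 4.1 Fisher information in position space

**Result 3.** *For every eigenstate and every $r_c>0$, $\dot I_{\mathbf r}<0$.*

*Proof.* By (9), $\langle r^2\rangle$ has positive derivative. Hence $\langle p^2\rangle=2\mathcal E-\langle r^2\rangle$ has negative derivative, which settles $m=0$.

For $m\ne0$, put $q=2\mathcal E-r^2-\nu^2/r^2$ and $T=\langle q\rangle$. Then

$$\frac{I_{\mathbf r}}4=\Big(1-\frac{|m|}\nu\Big)\langle p^2\rangle+\frac{|m|}\nu\,T,\qquad \dot T=-P+\int q'G\,dr.$$

It suffices to show $\int q'G<P$ for $\nu\ge1$.

Differentiate (4) with $\zeta$ held fixed, at a radius where $\zeta(r_c)=0$. Using (9) and $\partial(\mathcal L\zeta)/\partial\mathcal E=4\zeta'$, we get

$$\int(\mathcal L\zeta)'G\,dr=P\left[\zeta'(r_c)+2\langle\zeta'\rangle\right].$$

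Since $G>0$, it is enough to find $\zeta$ such that

$$\zeta(r_c)=0,\qquad \zeta'<\tfrac13\ \text{ and }\ (\mathcal L\zeta)'\ge q'\ \text{ on }(0,r_c). \tag{14}$$

Both choices below are admissible in (4) and (9), because $\nu\ge1$.

**(i) $r_c^2\ge\nu+1$.** Take $\zeta=(r-r_c)/4$. By (3) and the arithmetic–geometric mean inequality,

$$(\mathcal L\zeta)'-q'=\frac{r_c}2\Big(1+\frac{3a}{r^4}\Big)-\frac{2\nu^2}{r^3}\ge\frac{2\,(r_ca^{3/4}-\nu^2)}{r^3}.$$

This is nonnegative, because

$$\frac{r_c^4a^3}{\nu^8}\ge\Big(1+\frac1\nu\Big)^2\Big(1-\frac1{4\nu^2}\Big)^3\ge\Big(1+\frac3{\nu^2}\Big)\Big(1-\frac3{4\nu^2}\Big)\ge1.$$

**(ii) $r_c^2\le\nu+1$.** We first check that $r_c^2\,q(r_c)\ge1$.

- If $r_c^2\ge\nu$, then $\mathcal E>\nu+1$ gives $r_c^2q(r_c)>2r_c^2-(r_c^2-\nu)^2\ge1$.
- If $r_c^2\le\nu$, then $q$ is increasing on $(0,r_c)$, so $q(r_c)\ge T$. With $f=u/\sqrt r$ we have $T=\int f'^2\,r\,dr$. This is at least the lowest Dirichlet eigenvalue of a disk, $j_{0,1}^2/r_c^2>1/r_c^2$.

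Put $y=(r/r_c)^{2/3}$. The bound just proved says $2\mathcal E\ge r_c^2+(\nu^2+1)/r_c^2$, and therefore $r^2q\ge(\nu^2+1)y^3-\nu^2$.

Take $\zeta=\frac12\big(r-r_c^{2/3}r^{1/3}\big)$. Then $\zeta'=\frac12-\frac1{6y}<\frac13$, and (3) gives

$$\tfrac92\,y\,r^3\left[(\mathcal L\zeta)'-q'\right]=9(1-y)(\nu^2+r^4)+r^2q-\tfrac89.$$

Since $3(1-y)\ge1-y^3$, the right side is at least $2\nu^2(1-y^3)+y^3-\frac89\ge\frac19$. So (14) holds in both cases. ∎

### 4.2 Fisher information in momentum space

**Result 4.** *If $m=0$, then $\dot I_{\mathbf p}>0$ for all $r_c$. If $m\ne0$, then*

$$I_{\mathbf p}(r_c)-I_{\mathbf p}(\infty)\sim\frac{2^{\nu+4}|m|}{n!}\,r_c^{2n}\,e^{-r_c^2/2}\qquad(r_c\to\infty). \tag{15}$$

*In the latter case $I_{\mathbf p}$ attains a maximum, above its free value, at a finite radius.*

*Proof.* For $m=0$, use (9) and (13).

Let $m\ne0$. By Hardy's inequality, $\nu^2\int p^{-2}\hat f^2\,dp\le\|f\|_+^2$. The Lemma thus applies to $\phi=p^{-2}u_\infty$, and

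$$\langle p^{-2}\rangle-\langle p^{-2}\rangle_\infty=-2\epsilon\chi(r_c)+O(\epsilon^2).$$

The kernel of $p^{-2}$ is $r_<^{1/2+\nu}r_>^{1/2-\nu}/(2\nu)$. Hence $\phi\sim Cr^{1/2-\nu}$ at infinity, where

$$2\nu C=\int_0^\infty r^{\nu+1/2}u_\infty\,dr=\frac{2^{\nu+1}}N.$$

The last step uses the Laplace transform of $x^\nu L_n^\nu(x)$.

For large $r$, $(H-2\mathcal E_\infty)\,r^{-3/2-\nu}\sim r^{1/2-\nu}$, and $e^{-r}$ is a supersolution. Also $\chi\to0$. For each $\delta>0$, the maximum principle therefore confines $\chi$, at large $r$, between the two functions $(C\pm\delta)r^{-3/2-\nu}\pm C_\delta e^{-r}$. So $\chi\sim Cr^{-3/2-\nu}$.

By (6) and (11), $\langle r^2\rangle-\langle r^2\rangle_\infty=O(r_c\epsilon^2)$, which is negligible. Thus

$$I_{\mathbf p}(r_c)-I_{\mathbf p}(\infty)\sim8\nu|m|\,C\,\epsilon\,r_c^{-3/2-\nu}.$$

Inserting $\epsilon\sim(2N/n!)\,r_c^{2n+\nu+3/2}e^{-r_c^2/2}$ gives (15). The maximum exists because $I_{\mathbf p}$ is continuous and $I_{\mathbf p}\le4r_c^2\to0$ as $r_c\to0$. ∎

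This corrects the statement in [7, 9] that $I_{\mathbf p}$ increases for all $|m|$. The excess is exponentially small, and the relevant tables of [9] contain no radius between 2 and 7.

### 4.3 Entropies in position space

#### 4.3.1 Nodeless states

**Result 5.** *If $n=0$, then $\dot R^\alpha_{\mathbf r}>0$ for all $l$, all $\alpha>0$ and all $r_c$. In particular, $S_{\mathbf r}$ increases strictly and $E_{\mathbf r}$ decreases strictly.*

*Proof.* Here $\varrho$ is $r^{2l}(r_c-r)^2$ times a smooth positive function. So $G\varrho^{\alpha-1}$ vanishes at both ends. From $\dot\rho=-G'$ we obtain, also for $\alpha=1$,

$$\dot R^\alpha_{\mathbf r}=-\frac\alpha{\omega_\alpha}\int G\varrho^{\alpha-2}\varrho'\,dr=\frac1{\omega_\alpha}\int(r^{D-1}v)'\,\varrho^\alpha\,dr,\qquad v=\frac G\rho. \tag{16}$$

Let $l=0$ and $\psi=\sqrt\varrho$. Then $(r^{D-1}\psi')'=(r^2-2\mathcal E)r^{D-1}\psi$. Thus $r^{D-1}\psi'$ starts from zero, decreases, and then possibly increases. It is negative at the wall, hence negative throughout. The first form of (16) is therefore positive.

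Let $l\ge1$, so that $a\ge0$. By (8), $v$ is smooth on $[0,r_c]$, with $v(0)=0$ and $v(r_c)=1$. By the second form of (16), it suffices to show $v'\ge0$.

Put $Z=u'^2+Qu^2$. Then

$$\frac ZM=\frac{Z(0)}M+\frac1M\int_0^rQ'\rho.$$

Here $Z(0)\ge0$ and $Q'$ is decreasing, so $Z/M$ is decreasing. Its final value is $P>0$. Hence $Z>0$ on $(0,r_c]$, and $M/Z$ is increasing.

Integrating $u(\dot u''+Q\dot u)=P\rho$ gives $\rho\,(\dot u/u)'=PM$. Also $2\dot u/u=-v'-2vu'/u$. Combining the two,

$$(\rho v')'=2Z\left(v-\frac{PM}Z\right).$$

Suppose $\rho v'<0$ on some maximal interval. There $v-PM/Z$ decreases strictly, so $(\rho v')'$ cannot pass from negative to positive values. But $\rho v'$ vanishes at both ends of the interval, so it must do exactly that. This contradiction gives $v'\ge0$. ∎

#### 4.3.2 Highly excited states

**Result 6.** *Fix $l$ and $\alpha>0$ with $(D-1)(\alpha-1)<1$. For all sufficiently large $n$, $R^\alpha_{\mathbf r}$ is not monotone in $r_c$.*

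This covers $S_{\mathbf r}$ in every dimension, all orders and $E_{\mathbf r}$ in 1D, and $\alpha<3/2$ in 3D.

*Proof.* Put $\lambda=2\mathcal E$. The ratio $r_c/\sqrt\lambda$ increases strictly from $0$ to $\infty$. For $0<\theta<\pi/2$, the condition $r_c=\sqrt\lambda\sin\theta$ therefore defines a radius that increases with $\theta$. Fix $\theta$ and let $n\to\infty$, so that $\lambda\to\infty$.

Set $r=\sqrt\lambda\sin\varphi$, $t=\frac12(\varphi+\sin\varphi\cos\varphi)$ and $U=u\sqrt{\cos\varphi}$. For $0<\varphi\le\theta$, equation (1) becomes

$$U_{tt}+\left[\lambda^2-\frac a{t^2}+h(t)\right]U=0,$$

with $h$ bounded and independent of $\lambda$. The standard Bessel approximation [16, Ch. 12; Ch. 6 if $a=0$] gives $U\propto\sqrt{\lambda t}\,J_\nu(\lambda t)+o(1)$, uniformly in $t$. Sturm comparison gives

$$\lambda\sim\frac{2\pi n}{\theta+\sin\theta\cos\theta}.$$

The normalized density in $\varphi$ is thus uniformly bounded. Away from $\varphi=0$ it equals $(2/\theta)\cos^2(\lambda t-\text{const})+o(1)$.

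Let $g(\varphi)=\cos\varphi\,\sin^{D-1}\varphi$. The hypothesis makes $g^{1-\alpha}$ integrable at $0$. Averaging over the rapid oscillation shows that $R^\alpha_{\mathbf r}-\frac D2\ln n$ converges, up to a constant independent of $\theta$, to

$$F(\theta)=\ln\theta-\frac D2\ln(\theta+\sin\theta\cos\theta)+\frac1{1-\alpha}\ln\left(\frac1\theta\int_0^\theta g^{1-\alpha}d\varphi\right).$$

For $\alpha=1$ the last term is $\theta^{-1}\int_0^\theta\ln g\,d\varphi$.

Now $g$ has a simple zero at $\pi/2$. As $\theta\to\pi/2$, it follows that $F'\to-2\alpha/[\pi(1-\alpha)]$ if $\alpha<1$, and $F'\to-\infty$ if $\alpha\ge1$. So there are $\theta_1<\theta_2$ with $F(\theta_1)>F(\theta_2)$. For large $n$, the entropy drops between the corresponding radii.

On the other hand, $R^\alpha_{\mathbf r}$ is at most the logarithm of the cavity volume. It thus tends to $-\infty$ as $r_c\to0$, and cannot be decreasing throughout. ∎

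### 4.4 Shannon entropy in momentum space

**Result 7.** *For every state except the ground state, $S_{\mathbf p}(r_c)<S_{\mathbf p}(\infty)$ at arbitrarily large radii. Hence $S_{\mathbf p}$ attains its minimum at a finite radius. If $l=0$ and $n\ge1$, it crosses its free value infinitely often.*

*Proof.* The derivative of $s^2\ln s^2$ is Hölder continuous of order $\frac12$ on bounded sets. Hölder's inequality with weight $1+p^2$ gives $\int|\hat f|^{3/2}dp\le C\|f\|_+^{3/2}$. By (10), $\hat u$ is uniformly bounded at large $r_c$, and $\int\hat f^2\ln p\,dp$ is a bounded quadratic form. Expanding about $\hat u_\infty$ and using the Lemma,

$$S_{\mathbf p}(r_c)-S_{\mathbf p}(\infty)=2\epsilon\chi(r_c)+O(\epsilon^{3/2}),\qquad \hat\phi=\hat u_\infty\left[1+\ln\frac{\hat u_\infty^2}{p^{D-1}}\right]. \tag{17}$$

Regard $f=\chi/r^{\nu+1/2}$ as a radial $L^2$ function on $\mathbb R^d$, with $d=2\nu+2=2l+D$. The Hankel transform then becomes the Fourier transform, and the equation for $\chi$ reads

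$$(-\nabla^2+p^2-2\mathcal E_\infty)\hat f=\Psi\left[\ln(p^{2l}\Psi^2)+\text{const}\right]=:\Lambda(p).$$

Here $\Psi=Ne^{-p^2/2}L_n^\nu(p^2)$, so $\Psi(0)>0$.

Suppose that $S_{\mathbf p}(r_c)\ge S_{\mathbf p}(\infty)$ for all large $r_c$. By (17) and (11), the negative part of $f$ decays faster than any power. We adapt the classical argument that smoothness of a characteristic function at $0$ forces finite moments.

For $0<\delta\le\frac14$ and $k=0,1,\dots$, Parseval's identity gives

$$\mathcal J_k(\delta):=\int_{\mathbb R^d}f\,(-\nabla^2+r^2-2\mathcal E_\infty)\big(r^{2k}e^{-\delta r^2}\big)=(2\pi)^{d/2}\int_{\mathbb R^d}\Lambda\,(-\nabla^2)^k\gamma_\delta.$$

Here $\gamma_\delta=(4\pi\delta)^{-d/2}e^{-p^2/(4\delta)}$ is an approximate identity. The factor multiplying $f$ is $e^{-\delta r^2}$ times a polynomial with bounded coefficients and leading term $(1-4\delta^2)r^{2k+2}$. So there are $r_k$ and $C_k$, independent of $\delta$, with

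$$\mathcal J_k(\delta)\ge\frac12\int_{r>r_k}\max(f,0)\,r^{2k+2}e^{-\delta r^2}-C_k. \tag{18}$$

If $l\ge1$, then $\Lambda(p)\to-\infty$ as $p\to0$. Thus $\mathcal J_0(\delta)\to-\infty$ as $\delta\to0$, contradicting (18).

If $l=0$, then $\Lambda$ is smooth near $0$, so every $\mathcal J_k$ stays bounded. By (18) and monotone convergence, $|f|$ has finite moments of all orders. Then $\hat f$, and hence $\Lambda$, is smooth everywhere. For $n\ge1$ this is false, because $\Psi\ln\Psi^2$ is not differentiable at a node.

For $l=0$ the same argument applies to $-f$. So both signs occur in (17) at arbitrarily large radii.

Finally, the estimates preceding (17) show that $S_{\mathbf p}$ is continuous in $r_c$. The inequality $S_{\mathbf r}+S_{\mathbf p}\ge D(1+\ln\pi)$ of [17] gives $S_{\mathbf p}\to+\infty$ as $r_c\to0$. The minimum is therefore attained. ∎

This proves the existence of the minima observed for the 1DCHO in [6, 9]. It also shows that the steady decrease reported for the 3DCHO in [9] fails for every excited state.

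### 4.5 Relative information

**Result 8.** *Let $u\ne u_0$, and let $\mathcal E_0$ be the energy of $u_0$. Then $\mathrm{IR}_{\mathbf r}=8(\mathcal E-\mathcal E_0)$, and this decreases strictly with $r_c$. Its limit is $16n$ for $D\ge2$ and $8(2n+l)$ for $D=1$.*

*Proof.* The identity is the usual ground-state representation. The ratio $h=u/u_0$ satisfies $(u_0^2h')'=-2(\mathcal E-\mathcal E_0)u_0^2h$. Hence $\mathrm{IR}_{\mathbf r}=4\int u_0^2h'^2\,dr=8(\mathcal E-\mathcal E_0)$.

The function $\Phi$ does not depend on $n$ and is even in $\nu$, so the same function serves both states. By (6),

$$\frac{d\,\mathrm{IR}_{\mathbf r}}{dr_c}=-\frac{16}{r_c}\left[\frac1{\Phi(r_c^2,\mathcal E)}-\frac1{\Phi(r_c^2,\mathcal E_0)}\right].$$

This is negative because $\Phi$ decreases strictly in the energy. The limits follow from $\mathcal E_\infty=2n+\nu+1$. ∎

## 5. Conclusion

The positive function (5) governs the response of every CHO eigenstate to the wall. Together with the weak-confinement expansion, it settles the monotonicity of both Fisher informations for all quantum numbers and dimensions: $I_{\mathbf r}$ always decreases, and $I_{\mathbf p}$ increases throughout exactly when $m=0$. The reported growth of position-space entropies holds for all nodeless states, but it does not extend to high excitation. The momentum-space Shannon entropy has a minimum in every excited state.

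Several cases are not decided here. They are the position-space entropies of states with nodes outside the range of Result 6, the ground-state $S_{\mathbf p}$, and the momentum-space Rényi entropies and relative information. Complexity measures and asymmetric confinement are not treated.
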